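\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\STS}{\mathrm{STS}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfO}{\mathbf{O}}
\newcommand{\rmA}{\mathrm{A}}
\newcommand{\rmC}{\mathrm{C}}

\title{The spectrum of $1$-rotational Steiner triple systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all orders $v$ for which some Steiner triple system has a group of automorphisms fixing one point and acting regularly on the others.
The orders left open by Bonvicini, Buratti, Rinaldi and Traetta in 2012 require a nonsolvable group.
We prove that all of them occur; moreover, each is realized under every nonsolvable group of order $v-1$ with a unique involution.
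The constructions are explicit and need no computer.
\end{abstract}

\maketitle

\section{Introduction}

Let $v\geqslant 3$.
A \textit{Steiner triple system} of order $v$, or $\STS(v)$, is a collection of $3$-subsets of a $v$-set, called blocks, which covers every pair of points exactly once.
It is \textit{$1$-rotational} under a group $G$ of automorphisms if $G$ fixes one point and is regular on the remaining $v-1$ points, and we then say that $G$ \textit{realizes} the system.
For groups that are regular on all points, the possible orders have been known since the work of Peltesohn~\cite{Pe} in 1939.
The case of three fixed points was settled in~\cite{BRT}, and the case of abelian groups with more fixed points in~\cite{CTZ}.
The case of one fixed point has resisted a complete solution.

\begin{problem}\label{prob}
Determine the integers $v$ for which a $1$-rotational $\STS(v)$ exists.
\end{problem}

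In 1981, Phelps and Rosa~\cite{PR} showed that a cyclic group realizes such a system exactly when $v\equiv 3,9\pmod{24}$.
Buratti~\cite{Bu} took up arbitrary groups in 2001.
He showed that $v\equiv 1,3,9,19\pmod{24}$ is necessary, and that abelian groups add precisely the orders $v\equiv 1,19\pmod{72}$.
Dicyclic groups were treated by Mishima~\cite{Mi}.
In 2012, Bonvicini, Buratti, Rinaldi and Traetta~\cite{BBRT} decided all orders except those of the form
\begin{equation}\label{eq:open}
v=(p^3-p)n+1\equiv 1\pmod{96},\qquad p\text{ prime},\quad 4\nmid n,
\end{equation}
for which the odd part of $v-1$ is square-free and has no prime divisor congruent to $1$ modulo $3$.
There are infinitely many such orders, the smallest being $24\,289$, and to our knowledge they have remained open.
We show that they all occur, which completes the solution of Problem~\ref{prob}.

\begin{theorem}\label{thm:spectrum}
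Let $v\geqslant 3$.
A $1$-rotational $\STS(v)$ exists if and only if at least one of the following holds.
\begin{enumerate}
\item $v\equiv 3,9\pmod{24}$;
\item $v\equiv 1,19\pmod{24}$, and $v-1$ is divisible by the square of an odd prime or by a prime congruent to $1$ modulo $3$;
\item $v=(p^3-p)n+1$ for an odd prime $p$ and an integer $n$ with $4\nmid n$.
\end{enumerate}
\end{theorem}

A related work is the treatment of pyramidal designs by Guo and Zhu~\cite{GZ}.
They show that a nonsolvable group $G$ with a single fusion class of involutions is almost quasisimple modulo $O=\bfO_{2'}(G)$.
They then pass from $G/O$ back to $G$ by looking at the elements of $O$ inverted by an involution, and so obtain necessary conditions for Kirkman triple systems.
The same two layers appear in our construction of designs.
For the orders~\eqref{eq:open}, the quotient $G/O$ has to be $\SL_2(p)$ or its extension $\TL_2(p)$ of degree $2$; this is the source of the factor $p^3-p$ already found in~\cite{BBRT}.
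The new part of Theorem~\ref{thm:spectrum} comes from the following result.

\begin{theorem}\label{thm:groups}
The following statements hold.
\begin{enumerate}
\item Let $G=O{:}L$ have a unique involution, where $\gcd(|O|,6)=1$ and $L$ is $\SL_2(p)$ or $\TL_2(p)$ for a prime $p\geqslant 17$ with $p\equiv 2\pmod 3$.
Then $G$ realizes a $1$-rotational $\STS(|G|+1)$.
\item Assume that $v\equiv 1\pmod{96}$, and that the odd part of $v-1$ is square-free with no prime divisor congruent to $1$ modulo $3$.
Then a group of order $v-1$ realizes a $1$-rotational $\STS(v)$ if and only if it is nonsolvable and has a unique involution.
\end{enumerate}
\end{theorem}

We handle most of $L$ by means of the double cosets of a Sylow $p$-subgroup and the conjugation orbits inside them.
Matching double cosets in threes is an idea from work on the Hall--Paige conjecture, see~\cite{HP,Wi}.
What remains of $L$ is handled by Skolem's triples and a few identities between integer matrices.
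The passage from $L$ to $O{:}L$ combines two classical devices, difference matrices and the patterned starter, with a new configuration that covers the coset of $O$ containing the involution.

\subsection*{Terminologies and notation}
All groups are finite.
We write $\bfO_{2'}(G)$ for the largest normal subgroup of $G$ of odd order, $O{:}L$ for a split extension of $O$ by $L$, and $O^\#$ for $O\setminus\{1\}$.
For $X\subseteq G$ and $x\in G$, let $X^{\pm}=X\cup X^{-1}$ and $x^\pm=\{x,x^{-1}\}$.
The \textit{differences} of a $3$-subset $T$ of $G$ are the six quotients $g^{-1}h$ with $g,h\in T$ and $g\neq h$, counted with multiplicity.
For odd $q$ we follow~\cite{GZ} and denote by $\TL_2(q)$ the group of matrices $M\in\SL_2(q^2)$ such that raising all entries of $M$ to the $q$-th power gives $M$ or $-M$.
It has order $2(q^3-q)$, and $-I$ is its only involution.

\section{Preliminaries}

The results of this section are known.
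We first translate Problem~\ref{prob} into a partition problem.

\begin{definition}
A \textit{hexad} in a group $G$ is a set $\{a,b,c\}^\pm$ of size $6$ with $abc=1$.
A subset of $G$ is \textit{decomposable} if it is a disjoint union of hexads.
\end{definition}

Equivalently, a set is decomposable if the differences of some family of $3$-subsets list each of its elements once, and nothing else.
The next lemma is essentially in~\cite{Bu}.

\begin{lemma}\label{lem:diff}
A group $G\neq 1$ realizes a $1$-rotational Steiner triple system if and only if $G$ has a unique involution $z$ and $G\setminus\{1,z\}$ is a disjoint union of hexads and pairs $t^\pm$ with $t$ of order $3$.
In this case, either
\begin{enumerate}
\item $|G|\equiv 2,8\pmod{24}$; or
\item $|G|\equiv 0,18\pmod{24}$ and $G$ has more than one subgroup of order $3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $G\cup\{\infty\}$ as the point set, with $G$ acting by left multiplication.
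Given such a partition, the translates of $\{\infty,1,z\}$, of $\{1,a,ab\}$ for each hexad, and of $\langle t\rangle$ for each pair $t^\pm$ cover every pair of points once.

Conversely, assume that $G$ realizes a system, and let $\{\infty,1,z\}$ be the block through $\infty$ and $1$.
It equals its translate $\{\infty,z^{-1},1\}$, so $z$ is an involution.
Any involution $j$ fixes the block through $1$ and $j$, and hence fixes its third point.
This point must be $\infty$, and so $j=z$.
Now take representatives of the orbits of blocks avoiding $\infty$.
Their sets of differences partition $G\setminus\{1,z\}$.
If such a block has a repeated difference, then it is fixed by a nontrivial translation, and hence is a coset of a subgroup of order $3$.
Otherwise its differences form a hexad.
This gives the partition.

If the partition has $e$ pairs, then $|G|\equiv 2+2e\pmod 6$.
Thus either $3\nmid |G|$, $e=0$ and $|G|\equiv 2\pmod 6$, or $3$ divides $|G|$ and $e\equiv 2\pmod 3$.
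If $8\nmid|G|$, then $G$ has cyclic Sylow $2$-subgroups, and so has a subgroup $H$ of index $2$.
Each hexad has $0$ or $4$ elements outside $H$, and each pair $t^\pm$ lies in $H$.
Hence $|G|/2\equiv 0,1\pmod 4$.
Therefore $|G|\equiv 0,2\pmod 8$ in all cases, and the lemma follows.
\end{proof}

We quote the earlier existence results in the following form.

\begin{theorem}[\cite{PR,Bu,BBRT}]\label{thm:known}
A $1$-rotational $\STS(v)$ exists if $v$ satisfies condition~{\rm(1)} or~{\rm(2)} of Theorem~$\ref{thm:spectrum}$, or if $v\equiv 1\pmod{24}$ and $v\not\equiv 1\pmod{96}$.
\end{theorem}

The groups with a unique involution are described by the Gorenstein--Walter theorem~\cite{GW}, applied to the quotient by that involution.
We refer to~\cite[Section~4]{BC}, and to~\cite[Lemma~2.5]{GZ} for the nonsolvable case.

\begin{lemma}\label{lem:unique}
Let $G$ have a unique involution.
Then $G/\bfO_{2'}(G)$ is one of the following groups.
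\begin{enumerate}
\item A $2$-group.
\item $2.\rmA_7$.
\item An extension of $\SL_2(q)$ or $\TL_2(q)$ by a cyclic group of odd order dividing $f$, where $q=p^f\geqslant 3$ and $p$ is an odd prime.
\end{enumerate}
\end{lemma}

Skolem~\cite{Sk} and O'Keefe~\cite{OK} proved that, for each $m\geqslant 1$, one of the sets $\{1,\dots,3m\}$ and $\{1,\dots,3m-1,3m+1\}$ can be partitioned into triples $\{a,b,a+b\}$.
We need two consequences.

\begin{lemma}\label{lem:skolem}
Let $p>5$ be a prime with $p\equiv 2\pmod 3$.
\begin{enumerate}
\item $\bbZ_{2p}\setminus\{0,p\}$ is the disjoint union of a decomposable set and one pair $\{r,-r\}$.
\item $\bbZ_p$ contains $(p-2)/3$ disjoint $3$-subsets, each with sum $0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $p=3m+2$.
The integers $1,\dots,3m+1$ represent the pairs $\{x,-x\}$ in $\bbZ_{2p}\setminus\{0,p\}$, and the $m$ triples above use all but one of them.
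This proves part~(1).

Now write $p=6m+5$.
The $m$ triples above lie in $\{1,\dots,3m+2\}$ and miss $x=3m+2$.
Each gives the two sets $\{a,b,-a-b\}$ and $\{-a,-b,a+b\}$.
Together with $\{0,x,-x\}$, these are the $2m+1$ sets required in part~(2).
\end{proof}

\section{Steiner triple systems under nonsolvable groups}

\subsection{A reduction theorem}\

In this subsection, we identify the groups that matter and remove their normal subgroups of odd order.

\begin{lemma}\label{lem:shape}
Let $G$ have a unique involution, and let $O=\bfO_{2'}(G)$.
Assume that the odd part of $|G|$ is square-free with no prime divisor congruent to $1$ modulo $3$, and that $G$ is nonsolvable or has more than one subgroup of order $3$.
Then the following statements hold.
\begin{enumerate}
\item $G=O{:}L$, where $\gcd(|O|,6)=1$ and $L$ is $\SL_2(p)$ or $\TL_2(p)$ for an odd prime $p$.
\item If $32$ divides $|G|$, then $p\geqslant 17$ and $p\equiv 2\pmod 3$.
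\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $G/O$ is a $2$-group.
Then $G$ is solvable, and so $O$ has more than one subgroup of order $3$.
As $|O|$ is odd and square-free, $O=N{:}\rmC_3$, and the chief factors of $O$ in $N$ have prime orders congruent to $2$ modulo $3$.
The group $\rmC_3$ centralizes these factors, and hence centralizes $N$ by coprime action.
Thus $O$ has only one subgroup of order $3$, a contradiction.

Since $9$ divides $|2.\rmA_7|$, the group $G/O$ is as in Lemma~\ref{lem:unique}\,(3), and $f=1$ because $p^2\nmid|G|$.
The orders of $O$ and $G/O$ are coprime, and the latter is divisible by $6$.
Part~(1) now follows from the Schur--Zassenhaus Theorem.

If $32$ divides $|G|$, then $16$ divides $p^2-1$, and so $p\equiv\pm1\pmod 8$.
As $p\not\equiv 1\pmod 3$, part~(2) follows.
\end{proof}

\begin{theorem}\label{thm:reduction}
Let $G=O{:}L$ have a unique involution $z$, where $\gcd(|O|,6)=1$.
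Assume that there are $r,s,y\in L$, with $s$ of order $4$, such that $L\setminus\{1,z\}$ is the disjoint union of a decomposable set and the five pairs
\[r^\pm,\quad s^\pm,\quad y^\pm,\quad (sy)^\pm,\quad (s^{-1}y)^\pm.\]
Then $G\setminus L$ is decomposable.
\end{theorem}
\begin{proof}
The set $G\setminus L$ is the disjoint union of the sets $O^\#g=gO^\#$ with $g\in L$.
Squaring and cubing are permutations of $O^\#$.
If $X=X^{-1}\subseteq O^\#$, a \textit{half} of $X$ is a subset containing exactly one element of each pair $x^\pm\subseteq X$.
We cover $G\setminus L$ in three steps.

\vspace{.2cm}
\noindent\textbf{Step 1.} $O^\#H$ is decomposable for each hexad $H$ in $L$.

Let $H=\{a,b,c\}^\pm$ with $abc=1$.
The differences of $\{1,xa,x^2ab\}$ are $xa$, $(a^{-1}xa)b$, $x^2c^{-1}$ and their inverses.
As $x$ runs over $O^\#$, they cover $O^\#H$ once.

\vspace{.2cm}
\noindent\textbf{Step 2.} $O^\#\cup O^\#r^\pm$ is decomposable.

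The differences of $\{x,x^{-1},r\}$ are $x^2$, $xr$, $x^{-1}r$ and their inverses.
It suffices to let $x$ run over a half of $O^\#$.

\vspace{.2cm}
\noindent\textbf{Step 3.} $O^\#z\cup O^\#\{s,y,sy,s^{-1}y\}^\pm$ is decomposable.

Since $s^2=z$ is central in $G$, the automorphism $\sigma:x\mapsto sxs^{-1}$ of $O$ satisfies $\sigma^2=1$.
Let
\[O_-=\{x\in O^\#:\sigma(x)=x^{-1}\}\quad\text{and}\quad O_+=O^\#\setminus O_-.\]
Each of these sets is permuted by $\sigma$, inversion, squaring and cubing.
For $x\in O_+$, the set $\{x,\sigma(x)\}$ is disjoint from its inverse.
Hence $O_+$ has a $\sigma$-invariant half $P_+$.
Let $P_-$ be any half of $O_-$.

Fix a sign $\varepsilon$, and put $\nu=3$ if $\varepsilon=+$, and $\nu=-1$ if $\varepsilon=-$.
In both cases,
\begin{equation}\label{eq:half}
x\mapsto\sigma(x)^{\nu-1}\ \text{ maps $P_\varepsilon$ bijectively onto }\ Q_\varepsilon:=\{x^2:x\in P_\varepsilon\},
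\end{equation}
and $Q_\varepsilon$ is a half of $O_\varepsilon$.
For each $x\in P_\varepsilon$, take the three sets
\[\{xs,\ x^{\nu}s^{-1},\ y\},\qquad \{x,\ x^{-1}s,\ y\},\qquad \{x^{-\nu}s^{-1},\ x^{-1},\ y\}.\]
Up to inversion, the differences involving $y$ are $x^{\pm1}y$, $s^{-1}x^{\pm1}y$ and $sx^{\pm\nu}y$.
They cover $O_\varepsilon y$, $O_\varepsilon s^{-1}y$ and $O_\varepsilon sy$ once.
Up to inversion, the other differences are
\[\sigma(x)^{\nu-1}z,\qquad x^{-2}s,\qquad \sigma(x)^{\nu-1}s.\]
By~\eqref{eq:half}, they cover $Q_\varepsilon z$, $Q_\varepsilon^{-1}s$ and $Q_\varepsilon s$ once.
Thus, together with their inverses, they cover $O_\varepsilon z\cup(O_\varepsilon s)^\pm$ once.
Taking both signs proves the claim of this step.

By hypothesis, the sets in the three steps partition $G\setminus L$.
\end{proof}

\subsection{The groups $\SL_2(p)$ and $\TL_2(p)$}\

Throughout this subsection, $p\geqslant 17$ is a prime with $p\equiv 2\pmod 3$, the group $L$ is $\SL_2(p)$ or $\TL_2(p)$, and $z=-I$.
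Our aim is the following theorem.
Its two parts give two different partitions, one for $L$ itself and one for use in Theorem~\ref{thm:reduction}.

\begin{theorem}\label{thm:L}
The set $L\setminus\{1,z\}$ can be written in each of the following forms.
\begin{enumerate}
\item The disjoint union of a decomposable set and two pairs $t_1^\pm$, $t_2^\pm$, with $t_1,t_2$ of order $3$.
\item The disjoint union of a decomposable set and five pairs $r^\pm$, $s^\pm$, $y^\pm$, $(sy)^\pm$, $(s^{-1}y)^\pm$, with $s$ of order $4$.
\end{enumerate}
\end{theorem}

We begin by introducing coordinates.
Let $\Lambda=\bbF_p^\times$ if $L=\SL_2(p)$, and let $\Lambda=\{\lambda\in\bbF_{p^2}^\times:\lambda^2\in\bbF_p\}$ if $L=\TL_2(p)$.
Then $L$ consists of the matrices of determinant $1$ with all entries in $\lambda\bbF_p$ for some $\lambda\in\Lambda$.
For $x,\alpha,\delta\in\bbF_p$ and $c\in\Lambda$, set
\[u(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
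g(c;\alpha,\delta)=u(\alpha)\begin{pmatrix}0&-c^{-1}\\c&0\end{pmatrix}u(\delta)
=\begin{pmatrix}c\alpha&c\alpha\delta-c^{-1}\\c&c\delta\end{pmatrix}.\]
Let $U=\{u(x):x\in\bbF_p\}$.
The upper triangular elements of $L$ form the cosets $B(\lambda)=\mathrm{diag}(\lambda,\lambda^{-1})U$ with $\lambda\in\Lambda$.
Every other element is $g(c;\alpha,\delta)$ for a unique triple $(c,\alpha,\delta)$, and its inverse is $g(-c;-\delta,-\alpha)$.

\begin{lemma}\label{lem:product}
Let $g_i=g(c_i;\alpha_i,\delta_i)$ for $i=1,2,3$.
Then $g_1g_2g_3=1$ if and only if
\[\delta_1+\alpha_2=-\frac{c_3}{c_1c_2},\qquad \delta_2+\alpha_3=-\frac{c_1}{c_2c_3},\qquad \delta_3+\alpha_1=-\frac{c_2}{c_3c_1}.\]
\end{lemma}
\begin{proof}
The lower left entries of $g_1g_2$ and $g_3^{-1}$ are $c_1c_2(\delta_1+\alpha_2)$ and $-c_3$.
Hence $g_1g_2g_3=1$ implies the first equation, and the other two follow by cyclic symmetry.
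Conversely, the first equation shows that $(g_1g_2)^{-1}=g(c_3;\alpha,\delta)$ for some $\alpha,\delta$.
By what we have just proved, $(\alpha,\delta)$ satisfies the last two equations in place of $(\alpha_3,\delta_3)$.
Thus $(g_1g_2)^{-1}=g_3$.
\end{proof}

The orbits of $U$ acting by conjugation on $L\setminus U\langle z\rangle$ are the cosets $B(\lambda)$ with $\lambda\neq\pm1$, and the sets
\[Y(c,\tau)=\{g(c;\alpha,\delta):\alpha+\delta=\tau\},\qquad c\in\Lambda,\ \tau\in\bbF_p.\]
All have size $p$.
None is its own inverse, since $B(\lambda)^{-1}=B(\lambda^{-1})$ and $Y(c,\tau)^{-1}=Y(-c,-\tau)$.
We call the union of such an orbit and its inverse a \textit{strand}.
Three distinct strands are \textit{linked} if they contain elements $g_1,g_2,g_3$, one from each, with $g_1g_2g_3=1$.
Their union is then decomposable, being partitioned by the $p$ conjugates of $\{g_1,g_2,g_3\}^\pm$ under $U$.

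The \textit{cell} $D(c)=D(-c)$ is the set of elements of $L$ with lower left entry $\pm c$.
It is the disjoint union of the $p$ strands $Y(c,\tau)^\pm$.
We call it \textit{inner} if $c\in\bbF_p$, and \textit{outer} otherwise.

\begin{lemma}\label{lem:link}
The following statements hold.
\begin{enumerate}
\item Given three distinct cells, of which none or two are outer, their strands can be partitioned into $p$ linked triples, each meeting all three cells.
\item An inner cell contains $(p-2)/3$ disjoint linked triples of strands.
\item A strand of an inner cell is linked with some two strands of any other given cell.
\item For $\lambda\neq\pm1$, the strand $B(\lambda)^\pm$, any strand of $D(c)$ and any strand of $D(c\lambda)$ are linked.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $c_1,c_2,c_3\in\Lambda$ with $c_1c_2c_3\in\bbF_p$.
Since each $c_i^2$ lies in $\bbF_p$, so do the three right-hand sides in Lemma~\ref{lem:product}.
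Let $K$ be their sum.
If $\tau_1+\tau_2+\tau_3=K$, then the equations of that lemma have a solution with $\alpha_i+\delta_i=\tau_i$ for each $i$.
Hence the strands $Y(c_i,\tau_i)^\pm$ are linked, provided that they are distinct.

For part~(1), take $(\tau_1,\tau_2,\tau_3)=(\tau,\tau,K-2\tau)$ with $\tau\in\bbF_p$.
For part~(2), take $c_1=c_2=c_3$ and translate the sets in Lemma~\ref{lem:skolem}\,(2) by $K/3$.
For part~(3), let $Y(c_3,\tau_3)^\pm$ be the given strand, take $c_1=c_2$, and choose $\tau_1\neq\tau_2$ with sum $K-\tau_3$.

Finally, fix $g\in Y(c,\tau)$.
Then $gB(\lambda)$ is a left coset of $U$ whose elements have lower left entry $c\lambda$.
It therefore equals $\{g(c\lambda;\alpha,\delta):\delta\in\bbF_p\}$ for some $\alpha$, and meets every $Y(c\lambda,\tau')$.
This proves part~(4).
\end{proof}

Now we can decompose everything outside $U\langle z\rangle$ and a single cell.

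\begin{lemma}\label{lem:bulk}
The set $L\setminus\bigl(U\langle z\rangle\cup D(1)\bigr)$ is decomposable.
\end{lemma}
\begin{proof}
Let $\Lambda=\langle\omega\rangle$ have order $2k$.
The cells are $D_i=D(\omega^i)$ with $i\in\bbZ_k$, and the strands outside the cells are $B_d=B(\omega^d)^\pm$ with $1\leqslant d\leqslant k-1$.
We must partition the strands outside $D_0$ into linked triples.
By Lemma~\ref{lem:link}\,(4), we may \textit{assign} $B_d$ to any pair of cells $D_i,D_{i+d}$, and then complete it to a linked triple with an arbitrary unused strand from each of them.
So only the number of strands demanded from each cell matters.

\vspace{.2cm}
\textbf{Case 1.} Assume that $L=\SL_2(p)$.

Here all cells are inner, $k=(p-1)/2\geqslant 8$ and $k\equiv 2\pmod 3$.
Assign $B_d$ to $D_1,D_{1+d}$ for $2\leqslant d\leqslant k-2$.
Assign $B_1$ to $D_2,D_3$, and $B_{k-1}$ to $D_5,D_4$.
This demands $k-3$ strands from $D_1$, two from each of $D_3,D_4,D_5$, and one from each of the $k-5$ cells $D_2,D_6,\dots,D_{k-1}$.

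The demands on $D_1,D_3,D_4,D_5$ are at most $p$ and are congruent to $2$ modulo $3$.
Hence, by Lemma~\ref{lem:link}\,(2), we can remove linked triples from these cells so as to leave exactly the numbers demanded.
Divide the other $k-5$ cells into groups of three.
In each group, use $p-1$ of the triples from Lemma~\ref{lem:link}\,(1), which leaves one strand in each cell.
All demands are now met exactly.

\vspace{.2cm}
\textbf{Case 2.} Assume that $L=\TL_2(p)$.

Here $k=p-1\geqslant 16$, $k\equiv 4\pmod 6$, and $D_i$ is inner if and only if $i$ is even.
Choose $j\in\{1,2\}$ with $j\equiv k/2\pmod 2$.
Assign $B_d$ to $D_j,D_{j+d}$ for $d\neq k-j$, and assign $B_{k-j}$ to $D_{2j},D_j$.
This demands $p-2$ strands from $D_j$, two from $D_{2j}$, and one from every other cell except $D_0$.

Apply Lemma~\ref{lem:link}\,(2) to the inner cells $D_{2j}$ and $D_6$, leaving two strands in each.
By Lemma~\ref{lem:link}\,(3), link one of the two strands left in $D_6$ with two strands of $D_j$.
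Now $D_j$, $D_{2j}$ and $D_6$ have exactly the numbers of unused strands demanded.

There remain $k-4$ cells other than $D_0,D_j,D_{2j},D_6$.
By the choice of $j$, the number of outer cells among them is even, say $2\ell$.
We have $\ell\leqslant k/4$, and so $3\ell\leqslant k-4$ because $k\geqslant 16$.
Since $3$ divides $k-4$, these cells can be divided into groups of three, each with none or two outer cells.
We finish as in Case~1, using Lemma~\ref{lem:link}\,(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L}]
By Lemma~\ref{lem:bulk}, it suffices to find the two partitions for the set
\[X=\bigl(U\langle z\rangle\setminus\{1,z\}\bigr)\cup D(1).\]
For $a,b\in\bbF_p$, let $e(a,b)=g(1;a,-1-b)$.
These $p^2$ elements represent the distinct pairs $x^\pm$ in $D(1)$.
We have the identities
\begin{align}
e(a,b)\,e(b,c)\,e(c,a)&=1,\label{e1}\\
e(a,b)^{-1}e(a,c)&=u(b-c),\label{e2}\\
e(a,b)\,e(b+1,c)&=z\,u(a-c-1),\label{e3}\\
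e(a+1,a)^{-1}e(a,b)&=e(a+2,b-1).\label{e4}
\end{align}
Here~\eqref{e1} is a case of Lemma~\ref{lem:product}, while~\eqref{e2} and~\eqref{e3} follow from the factorization defining $g(1;\alpha,\delta)$.
By~\eqref{e1}, the element $e(a,a)$ has order $3$.
By~\eqref{e3}, we have $z\,e(a,b)^{-1}=e(b+1,a-1)$, and in particular $e(a+1,a)^2=z$.
Hence, by~\eqref{e1}, the left side of~\eqref{e4} equals $z\,e(b,a+1)^{-1}=e(a+2,b-1)$.

Let $\pi$ be any permutation of $\bbF_p$.
For each $(a,b)$ there is a unique $c$ with $\pi(a)+\pi(b)+\pi(c)=0$.
As $p\neq 3$, the only constant solution is $a=b=c=h$, where $h=\pi^{-1}(0)$.
The other solutions, taken up to cyclic rotation, give hexads
\[H(a,b,c)=\{e(a,b),e(b,c),e(c,a)\}^\pm\]
which partition $D(1)\setminus e(h,h)^\pm$.
Applying Lemma~\ref{lem:skolem}\,(1) to $U\langle z\rangle\cong\bbZ_{2p}$ as well, we obtain a partition of $X$ into hexads and two pairs $r^\pm$ and $e(h,h)^\pm$, where $r\in U^\#$ or $r\in U^\#z$.
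The automorphism group of $U\langle z\rangle$ is transitive on $U^\#$ and on $U^\#z$, so we may assume that $r=u(-2)$ or $r=z\,u(-6)$.
We now choose $\pi$ in three ways.
In each, the prescribed values are distinct modulo $p$, and the other values are arbitrary.

\vspace{.2cm}
\noindent\textbf{Step 1.} Part~(1) holds if $r=u(-2)$.

Let $\pi$ send $-1,0,1,2$ to $0,-2,1,4$, respectively.
Then $h=-1$, and the partition contains $H(0,0,2)$ and $H(1,1,0)$.
The union of these two hexads and $r^\pm$ is also the disjoint union of
\[\{e(0,0),e(0,2),r\}^\pm,\qquad\{e(1,0),e(0,1),e(2,0)\}^\pm,\qquad e(1,1)^\pm.\]
The first two sets are hexads by~\eqref{e2} and~\eqref{e4}.
So we may take $t_1=e(-1,-1)$ and $t_2=e(1,1)$.

\vspace{.2cm}
\noindent\textbf{Step 2.} Part~(1) holds if $r=z\,u(-6)$.

Let $\pi$ send $-1,0,1,2,3,4$ to $0,-2,1,-4,2,6$, respectively.
Then $h=-1$, and the partition contains $H(1,1,0)$, $H(3,3,2)$ and $H(4,2,0)$.
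The union of these three hexads, $r^\pm$ and $e(-1,-1)^\pm$ is also the disjoint union of $e(1,1)^\pm$, $e(3,3)^\pm$ and
\begin{gather*}
\{e(-1,-1),e(0,4),r\}^\pm,\\
\{e(1,0),e(0,1),e(2,0)\}^\pm,\qquad\{e(3,2),e(2,3),e(4,2)\}^\pm.
\end{gather*}
The three displayed sets are hexads by~\eqref{e3} and~\eqref{e4}.
So we may take $t_1=e(1,1)$ and $t_2=e(3,3)$.

\vspace{.2cm}
\noindent\textbf{Step 3.} Part~(2) holds.

Let $\pi$ send $0,1,2,3$ to $1,2,0,-3$, respectively.
Then $h=2$, and the partition contains $H(1,0,3)$.
Put $s=e(1,0)$ and $y=e(0,3)$.
Then $s$ has order $4$, and $H(1,0,3)=\{s,y,sy\}^\pm$ by~\eqref{e1}.
By~\eqref{e4}, we have $s^{-1}y=e(2,2)$.
Thus $r^\pm$, $H(1,0,3)$ and $e(h,h)^\pm$ together make up the five required pairs.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:spectrum} and~\ref{thm:groups}}\

It remains to combine the two preceding subsections.

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
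Let $G=O{:}L$ be as in part~(1).
By Theorem~\ref{thm:L}\,(2) and Theorem~\ref{thm:reduction}, the set $G\setminus L$ is decomposable.
Adding the partition in Theorem~\ref{thm:L}\,(1), we partition $G\setminus\{1,z\}$ into hexads and two pairs of elements of order $3$.
Hence part~(1) follows from Lemma~\ref{lem:diff}.

Let $v$ be as in part~(2), and let $|G|=v-1$.
If $G$ realizes a $1$-rotational $\STS(v)$, then $G$ has a unique involution and more than one subgroup of order $3$ by Lemma~\ref{lem:diff}.
Lemma~\ref{lem:shape} then shows that $G$ contains $\SL_2(p)$ with $p\geqslant 17$, and so $G$ is nonsolvable.
Conversely, if $G$ is nonsolvable with a unique involution, then $G$ satisfies the hypotheses of part~(1) by Lemma~\ref{lem:shape}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}]
Assume that $G$ realizes a $1$-rotational $\STS(v)$, and that conditions~(1) and~(2) fail.
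By Lemma~\ref{lem:diff}, we have $v\equiv 1,19\pmod{24}$, and $G$ has a unique involution and more than one subgroup of order $3$.
Thus Lemma~\ref{lem:shape} applies, and $v-1=(p^3-p)n$ with $n=|O|$ or $2|O|$.
This is condition~(3).

Conversely, assume that $v$ satisfies one of the three conditions.
Note that $24$ divides $p^3-p$ for every odd prime $p$.
By Theorem~\ref{thm:known}, we may therefore assume that~(3) holds, that~(2) fails, and that $v\equiv 1\pmod{96}$.
Then $p\neq 3$, since $4\nmid n$.
Let
\[G=\SL_2(p)\times\rmC_n\ \text{ if $n$ is odd},\qquad G=\TL_2(p)\times\rmC_{n/2}\ \text{ if $n$ is even}.\]
This is a nonsolvable group of order $v-1$ with a unique involution.
By Theorem~\ref{thm:groups}\,(2), it realizes a $1$-rotational $\STS(v)$.
\end{proof}

\end{document}
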